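\documentclass[11pt,reqno]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\Scal}{\mathcal S}
\newcommand{\Hs}{\mathscr H}
\newcommand{\cx}{\mathfrak c}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sech}{\operatorname{sech}}

\numberwithin{equation}{section}

\title{Spectral Limits of the Neumann--Poincar\'e Operator\\ and the Topology of Three-Dimensional Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

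\maketitle

\begin{abstract}
We show that the negative spectrum of the Neumann--Poincar\'e operator controls the topology of a smooth domain in $\RR^3$ up to handles. There are absolute constants $\varepsilon_0,C>0$ such that a domain with connected boundary and $N$ eigenvalues below $-\varepsilon_0$ is obtained from a polyhedron with at most $CN$ tetrahedra by attaching handles of index $0$ and $1$. Conversely, such handles can be attached with an arbitrarily small effect on the negative eigenvalues. Hence the negative spectrum can be shrunk to $0$ by an isotopy exactly when the domain is a handlebody, and in positive genus the spectrum then necessarily converges to $[0,1/2]$. For a knot exterior, $N$ bounds the hyperbolic volume and leaves only finitely many possible knots.
\end{abstract}

\section{Introduction}

The Neumann--Poincar\'e (NP) operator of a smooth bounded domain $\Omega\subset\RR^3$ describes the normal derivatives of single-layer potentials on $\partial\Omega$. Its eigenvalues lie in $[-1/2,1/2]$ and measure how the energy of such a potential is shared between the two sides of the boundary \cite{KPS}. They also give the permittivities at which a small particle of shape $\Omega$ resonates (see the survey \cite{AKMP}). A negative eigenvalue belongs to a field with more energy inside than outside. For a planar Jordan domain, the eigenvalues other than $1/2$ come in pairs $\pm\lambda$. In three dimensions, the existence and the size of negative eigenvalues depend on the shape.

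Balls have no negative eigenvalues, and the first one was found on an oblate spheroid \cite{Ahner}. Ji and Kang \cite{JiKang} gave a concavity criterion, and Ando et al.\ \cite{AJKKM} proved that circular tori have infinitely many. Miyanishi and Rozenblum \cite{MR} extended this to all smooth nonconvex domains by a Weyl law for each sign. Goffeng, Helsing, and Sundqvist \cite{GHS} recently obtained criteria in terms of flat faces, short chords, and defining functions. The Weyl law involves the Euler characteristic, but it is not uniform in the domain, and so it yields no eigenvalue outside a fixed neighborhood of $0$.

This lack of uniformity is visible on degenerating domains, where the spectrum fills intervals \cite{AKM,AKLM,Jung}. Choi \cite{Choi} determined both limits for circular tori. The spectrum of a thin ring tends to $[0,1/2]$, so that all of its negative eigenvalues tend to $0$. When the hole of the torus closes, the limit is the union of $[-1/2,0]$ and a discrete set of positive points.

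In this paper, we determine which topological types can lose their negative spectrum as the thin ring does, and how many negative eigenvalues the other types must keep. The relevant invariant is a complexity $\cx(\Omega)$. It is the least number of tetrahedra in a polyhedron from which $\Omega$ is obtained, up to isotopy, by attaching handles of index $0$ and $1$. It vanishes precisely for handlebodies.

Theorem~\ref{thm:bound} states that there are absolute constants $\varepsilon_0,C>0$ such that
\begin{equation}\label{main}
\cx(\Omega)\le C\,\#\{\text{NP eigenvalues of $\Omega$ below }-\varepsilon_0\}
\end{equation}
for every smooth bounded domain with connected boundary. No bound on the curvature, the thickness, or the genus is assumed. The eigenvalues above $\varepsilon_0$ control the exterior in the same way. Theorem~\ref{thm:surgery} shows that handles have to be excluded from the count. They can be attached to any domain so that the negative eigenvalues converge to the original ones, while the positive ones fill $[0,1/2]$. Thin tunnels have the opposite effect, which reproduces the pattern of the closing hole.

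It follows that every domain other than a handlebody, such as a ball with a knotted tunnel, has an eigenvalue below $-\varepsilon_0$, whereas the negative spectrum of any handlebody can be shrunk to $0$ (Theorem~\ref{thm:classification}). In positive genus, this shrinking forces round necks to form and the spectrum to converge to $[0,1/2]$ (Theorem~\ref{thm:necks}). This is a converse to the thin-ring theorem of \cite{Choi}. For knot exteriors, \eqref{main} bounds the hyperbolic volume and gives a finiteness theorem (Corollary~\ref{cor:knots}). The linear order in \eqref{main} is optimal. The constants come from a compactness argument and are not explicit.

The proof rests on the identity \eqref{null_identity} for test functions that are holomorphic in two of the three variables. It shows that blow-up limits are convex wherever the relevant eigenfunctions carry little energy, by an argument modeled on the continuity principle of several complex variables. A suitable exhaustion function then has only critical points of index at most one outside a set whose size is controlled by the number of eigenvalues. The passage from convexity to handle decompositions has a precedent in the theory of $p$-convex manifolds \cite{Sha}, and the linear count is in the spirit of Song's bound for minimal hypersurfaces \cite{Song}. Our handles widen slowly over many scales, as in the surgery theorems for scalar curvature \cite{GL} and for the Dirac spectrum \cite{BD}. Other borrowed tools are credited where they are used.

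Section~\ref{sec:prelim} introduces the energy formulation, the complexity, and a regularized distance. Section~\ref{sec:blowup} describes the blow-up limits. The bound \eqref{main} is proved in section~\ref{sec:bound}, and the spectral limits are proved in section~\ref{sec:limits}. Section~\ref{sec:consequences} treats handlebodies and knots. The proof of Lemma~\ref{lem:polyhedron} is deferred to Appendix~\ref{app:polyhedron}.

\section{Preliminary}
\label{sec:prelim}

\subsection{Layer potentials and energies}

Let $\Omega\subset\RR^3$ be a bounded open set with $C^\infty$ boundary and outward normal $\nu$. We call $\Omega$ and $\Omega^e=\RR^3\setminus\overline\Omega$ the two \emph{sides} of $\partial\Omega$. The single-layer potential and the NP operator are
\[
\Scal[\varphi](x)=-\frac1{4\pi}\int_{\partial\Omega}\frac{\varphi(y)}{|x-y|}\,dS(y),
\qquad
\Kcal^*[\varphi](x)=\frac1{4\pi}\int_{\partial\Omega}\frac{\langle x-y,\nu_x\rangle}{|x-y|^3}\,\varphi(y)\,dS(y).
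\]
The operator $\Kcal^*$ is compact and self-adjoint on $H^{-1/2}(\partial\Omega)$ with the norm $\|\nabla\Scal[\varphi]\|_{L^2(\RR^3)}$, and it has the same nonzero eigenvalues on $L^2(\partial\Omega)$ (see \cite{KPS}). We write $\sigma(\Omega)$ for its spectrum. We list its positive and negative eigenvalues with multiplicity as $\lambda_1^+\ge\lambda_2^+\ge\cdots$ and $\lambda_1^-\le\lambda_2^-\le\cdots$, completing a finite list by zeros. The numbers of eigenvalues above $\varepsilon$ and below $-\varepsilon$ are denoted by $N_+(\varepsilon,\Omega)$ and $N_-(\varepsilon,\Omega)$.

Let $\Hs\subset L^6(\RR^3)$ be the completion of $C_c^\infty(\RR^3;\CC)$ in the norm $\|u\|=\|\nabla u\|_{L^2}$, and put $J_A(u)=\int_A|\nabla u|^2$. For an open set $D$, let $T_D$ be the self-adjoint operator on $\Hs$ with quadratic form $J_D$ (compare \cite{BDT}). Its spectrum is invariant under similarities of $D$. For $u\in\Hs$, let $\widehat u$ be the element of least norm among those equal to $u$ almost everywhere on $D^c$. The map $u\mapsto\widehat u$ is the orthogonal projection onto a subspace $\Hs_D$, and $T_D$ is the identity on $\Hs_D^\perp$.

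Suppose that $D$ is a side of $\partial\Omega$. Then $\Hs_D$ is the orthogonal sum of the single-layer potentials and of the functions vanishing on $D$, on which $T_D=0$. By Green's formula and the jump relations,
\begin{equation}\label{T_and_K}
T_\Omega\Scal[\varphi]=\Scal\bigl[(\tfrac12-\Kcal^*)\varphi\bigr],
\qquad
T_{\Omega^e}\Scal[\varphi]=\Scal\bigl[(\tfrac12+\Kcal^*)\varphi\bigr].
\end{equation}
The multiplicity of the eigenvalue $1$ of $T_D$ on $\Hs_D$ is the number of bounded components of $D^c$.

For an arbitrary open set $D$ and $n\ge1$, let $\Lambda_n(D)$ be the infimum of all $\Lambda\ge0$ such that
\begin{equation}\label{Lambda_def}
J_{D^c}(u)\ge(\tfrac12-\Lambda)\|\widehat u\|^2
\end{equation}
for all $u$ in some closed subspace of $\Hs$ of codimension less than $n$. By \eqref{T_and_K} and the min--max principle,
\[
\Lambda_n(\Omega)=-\lambda_n^-,\qquad \Lambda_n(\Omega^e)=\lambda_n^+ .
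\]
We can therefore treat both signs together. For a side $D$, we set $N(\varepsilon,D)=\#\{n:\Lambda_n(D)>\varepsilon\}$.

\subsection{Handles and complexity}

A handle of index $0$ is a new ball, and a handle of index $1$ is a solid tube attached along its two end disks. A \emph{handlebody} is a connected set built from such handles. It may be embedded in $\RR^3$ in any way. All isotopies are ambient.

Let $\partial\Omega$ be connected, and let $D$ be one of its sides. Put $D^\flat=\overline\Omega$ if $D=\Omega$, and $D^\flat=B\setminus\Omega$ if $D=\Omega^e$, where $B$ is a large closed ball. We define $\cx(D)$ to be the least $n$ with the following property. Up to isotopy, $D^\flat$ is obtained by attaching handles of index $0$ and $1$ to a smooth compact three-dimensional submanifold $M\subset\RR^3$, and $M$ is topologically isotopic to a polyhedron triangulated by $n$ Euclidean tetrahedra. We allow $M$ to be disconnected or empty. Thus $\cx(\Omega)=0$ if and only if $\overline\Omega$ is a handlebody.

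Unless a dependence is indicated, $C$ and $C_k$ stand for absolute constants.

\subsection{A regularized distance}

We need a smooth substitute for the distance function whose Hessian detects the lines contained in a convex set. We obtain it by applying Lieberman's regularization \cite{Lieberman} to an average of anisotropic distances.

\begin{lemma}\label{lem:distance}
To every nonempty closed set $U\subset\RR^3$, with $d=\dist(\cdot,U)$, one can assign a smooth function $\rho$ on $V=\RR^3\setminus U$ with the following properties.
\begin{enumerate}
\item[\rm(i)] We have $d/10\le\rho\le d/3$ and $|\nabla^k\rho|\le C_kd^{1-k}$. The assignment commutes with translations and dilations, and the restriction of $\rho$ to a component of $V$ depends only on that component.
\item[\rm(ii)] If $\dist(\cdot,U_j)\to d$ locally uniformly, then $\rho_j\to\rho$ in $C^\infty_{\rm loc}(V)$.
\item[\rm(iii)] On a convex component $G$ of $V$, the function $\rho$ is concave. If $\nabla\rho(x)=0$ and $\partial_e^2\rho(x)=0$ for some $x\in G$ and some unit vector $e$, then $G+\RR e=G$.
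\end{enumerate}
\end{lemma}

\begin{proof}
For a convex body $E$ with $0$ in its interior, let $d_E(x)=\min\{r\ge0:(x+rE)\cap U\ne\emptyset\}$. If $E$ contains the unit ball, then $d_E$ is $1$-Lipschitz and $d_E\le d$. Fix a sequence $E_1,E_2,\dots$ that is dense among such bodies in the Hausdorff distance, with $E_1$ the closed unit ball. Fix also a smooth probability density $\psi$ that is positive exactly on the open unit ball. We set
\[
g=\sum_{k\ge1}2^{-k}d_{E_k},\qquad m(x,r)=\int g(x+ry)\psi(y)\,dy .
\]
Then $g$ is $1$-Lipschitz and $d/2\le g\le d$. For $r>0$, we have $|\partial_rm|\le1$ and $|\nabla_{x,r}^km|\le C_kr^{1-k}$. Hence the equation $m(x,\rho)=4\rho$ has a unique solution $\rho(x)$, which satisfies $g/5\le\rho\le g/3$, and (i) follows by implicit differentiation. In the situation of (ii), each $d_{E_k}$ converges locally uniformly. So do $g$ and $\rho$, and the derivative bounds give smooth convergence.

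Let $G$ be convex. Each $d_E$ is concave on $G$, and so $m$ is concave on the convex set $\{(x,r):x\in G,\ 0\le r<d(x)\}$. The subset on which $m\ge4r$ is therefore convex. This subset is $\{r\le\rho(x)\}$, so $\rho$ is concave.

For the last assertion, we may take $x=0$. Differentiating the equation for $\rho$ twice gives $\partial_e^2m(0,\rho(0))=0$. Each $-\partial_e^2d_{E_k}$ is a nonnegative measure on $G$, so it vanishes on the ball $B(0,\rho(0))$. By density and scaling, $s\mapsto d_E(se)$ is affine near $s=0$ for every convex body $E$ with $0$ in its interior.

Let $\{n_i\cdot y<1\}$, $i=1,2$, be two supporting half-spaces of $G$, which touch $\partial G$ at $q_i$. Let $E$ be the convex hull of $q_1$, $q_2$, and a small ball about $0$. Then $d_E(0)=1$, and $d_E(y)\le1-n_i\cdot y$ on $G$. The slope of $d_E(se)$ at $s=0$ thus equals both $-n_1\cdot e$ and $-n_2\cdot e$. Hence $n\cdot e$ has the same value $a$ for all supporting half-spaces $\{n\cdot y<1\}$. If $a\ne0$, then $G$ is a cone with apex $e/a$. By (i), $\rho$ is then homogeneous of degree one about the apex and has no critical point. Therefore $a=0$, and $G+\RR e=G$.
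\end{proof}

\section{Blow-up limits}
\label{sec:blowup}

In this section and the next, $D$ is a side of a smooth closed connected surface, $U=D^c$, and $d=\dist(\cdot,U)$. Note that $U$ is connected.

\subsection{Localization of the eigenfunctions}

\begin{lemma}\label{lem:localization}
There is an absolute constant $c_0\in(0,1/4)$ with the following property. Let $0<\delta\le c_0$ and $N=N(\delta,D)$. Then there are a measure $\mu$ and a set $P\subset U$ with at most $N/\delta$ points, nonempty if $N\ge1$, such that
\begin{equation}\label{extension}
J_D(\widehat u)\le J_U(u)+\bigl(2\delta+\mu(\supp u)\bigr)\|u\|^2,\qquad u\in C_c^\infty(\RR^3).
\end{equation}
Moreover, if $y\in U$ and $B(y,2r)\cap P=\emptyset$, then
\begin{equation}\label{density}
\mu(B(y,r))<\delta,\qquad |U\cap B(y,r)|\ge c_0r^3 .
\end{equation}
\end{lemma}

\begin{proof}
Let $u_1,\dots,u_N$ be orthonormal eigenfunctions of $T_D$ in $\Hs_D$ for the eigenvalues above $\frac12+\delta$. Let $\Pi$ be the projection onto their span, and let $d\mu=\sum_i|\nabla u_i|^2dx$, which has total mass $N$. Since $\Pi\widehat u=\Pi u$, the spectral theorem gives
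\[
J_D(\widehat u)\le(\tfrac12+\delta)\|\widehat u\|^2+\tfrac12\|\Pi u\|^2 .
\]
We also have $\|\widehat u\|^2=J_D(\widehat u)+J_U(u)\le\|u\|^2$, and $\|\Pi u\|^2\le\mu(\supp u)\|u\|^2$ by the Cauchy--Schwarz inequality. This proves \eqref{extension}.

If $N=0$, we take $P=\emptyset$. Otherwise, let $r(y)$ be the least radius with $\mu(B(y,r(y)))=\delta$. This function is $1$-Lipschitz and tends to infinity with $|y|$. We select open balls $B(p,r(p))$ with $p\in U$ one at a time, always taking one of least radius among those disjoint from the previous ones. The process stops after at most $N/\delta$ steps, and we let $P$ be the set of centers. For any $y\in U$, the ball $B(y,r(y))$ meets a selected ball, and the first one that it meets has radius at most $r(y)$. Hence $\dist(y,P)<2r(y)$, which proves the first part of \eqref{density}.

The second part follows by a variant of the iteration in \cite{HKT}. For $s\le r$, let $v(s)=s^{-3}|U\cap B(y,s)|$. Choose $u\in C_c^\infty(B(y,s))$ with $u=1$ on $B(y,s/2)$ and $|\nabla u|\le C/s$. The Sobolev inequality and \eqref{extension} give
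\[
|U\cap B(y,s/2)|^{1/3}\le C\|\widehat u\|^2\le Cs\bigl(v(s)+\delta\bigr),
\]
that is, $v(s/2)\le C_1(v(s)+\delta)^3$. We fix $c_0<1/4$ with $8C_1c_0^2<1$. If $v(r)<c_0$, then $v(2^{-k}r)<c_0$ for all $k$. This is impossible, since $\liminf_{s\downarrow0}v(s)\ge2\pi/3$ by the smoothness of the boundary.
\end{proof}

\subsection{The limiting inequality}

A \emph{blow-up sequence} consists of sides $D_j$ and numbers $\delta_j\to0$ such that $\dist(0,U_j)=1$ and the sets $P_j$ of Lemma~\ref{lem:localization} satisfy the following condition:
\begin{equation}\label{one_point}
\text{for some $y_0$, each compact subset of $\RR^3\setminus\{y_0\}$ is disjoint from $P_j$ for large $j$.}
\end{equation}
After passing to a subsequence, $\dist(\cdot,U_j)$ converges locally uniformly to the distance from a closed set $U$, and $\mathbf 1_{U_j}$ converges weakly-$*$ in $L^\infty$ to a function $\theta$ with $0\le\theta\le1$. This function vanishes on $V=\RR^3\setminus U$.

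If $U$ has an isolated point, then the connected sets $U_j$ eventually avoid all fixed small spheres about it, and so they shrink to that point. For the rest of this section, we assume that $U$ is not a single point. It then has no isolated points.

We write $x=(z,t)\in\CC\times\RR$ with respect to an arbitrary Cartesian coordinate system.

\begin{prop}\label{prop:limit}
Every ball centered in $U$ meets $U$ in a set of positive measure. For each $u\in C_c^\infty(\RR^3)$, there is $v\in\Hs$ such that $v=u$ almost everywhere on $U$, $\|v\|^2\le2J_U(u)$, and
\begin{equation}\label{key}
\int_V\bigl(4|\partial_zv|^2+|\partial_tv|^2\bigr)+\int_U(1-\theta)|\nabla u|^2
\le\int_U\bigl(4|\partial_{\bar z}u|^2+|\partial_tu|^2\bigr).
\end{equation}
\end{prop}

\begin{proof}
Let $y\in U\setminus\{y_0\}$, and choose $y_j\in U_j$ with $y_j\to y$. By \eqref{one_point} and \eqref{density}, we have $\int_{B(y,r)}\theta\ge c_0r^3$ for small $r$. Since $y_0$ is not an isolated point of $U$, the first assertion follows. By the Lebesgue differentiation theorem, $\theta>0$ almost everywhere on $U$.

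We next find $v\in\Hs$ such that $v=u$ almost everywhere on $U$ and
\begin{equation}\label{limit_extension}
J_V(v)\le\int_U\theta|\nabla u|^2 .
\end{equation}
Suppose first that $u$ vanishes near $y_0$. Cover $U\cap\supp u$ by finitely many balls $B(y,r)$ with $y\in U$ and $|y-y_0|>5r$. Multiplying $u$ by a cutoff function without changing it near $U$, we may assume that these balls cover $\supp u$. By \eqref{density} on the balls $B(y_j,2r)$, we have $\mu_j(\supp u)\to0$.

Let $\widehat u_j$ be the function $\widehat u$ for $D_j$. A subsequence converges to some $v$ weakly in $\Hs$ and strongly in $L^2_{\rm loc}$. From $(\widehat u_j-u)\mathbf 1_{U_j}=0$, we get $(v-u)\theta=0$, so $v=u$ almost everywhere on $U$. Each compact subset of $V$ lies in $D_j$ for large $j$. Hence \eqref{extension} and lower semicontinuity give \eqref{limit_extension}, which implies $\|v\|^2\le2J_U(u)$. A general $u$ is a limit in $\Hs$ of test functions vanishing near $y_0$, and we take a weak limit of the corresponding functions $v$.

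Finally, $|\nabla v|^2=2|\partial_zv|^2+2|\partial_{\bar z}v|^2+|\partial_tv|^2$, and $\|\partial_zv\|_{L^2(\RR^3)}=\|\partial_{\bar z}v\|_{L^2(\RR^3)}$ by Plancherel's theorem. Adding $2\int_{\RR^3}(|\partial_zv|^2-|\partial_{\bar z}v|^2)=0$ to the difference of the energies, we obtain
\begin{equation}\label{null_identity}
J_V(v)-J_U(v)=\int_V\bigl(4|\partial_zv|^2+|\partial_tv|^2\bigr)-\int_U\bigl(4|\partial_{\bar z}v|^2+|\partial_tv|^2\bigr).
\end{equation}
Since $\nabla v=\nabla u$ almost everywhere on $U$, \eqref{limit_extension} becomes \eqref{key}.
\end{proof}

\subsection{Convexity and round cylinders}

\begin{prop}\label{prop:convex}
Every component of $V$ is convex.
\end{prop}

\begin{proof}
Let $d=\dist(\cdot,U)$. We claim that
\begin{equation}\label{continuity_principle}
[a,b]\subset V\quad\Longrightarrow\quad d\ge\min\{d(a),d(b)\}\ \text{ on }[a,b].
\end{equation}
This suffices. Indeed, for fixed $a\in V$, the set of $b\in V$ with $[a,b]\subset V$ is open, and it is closed in $V$ by \eqref{continuity_principle}.

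Choose the coordinates so that $[a,b]=\{0\}\times[t_1,t_2]$. Let $R<\min\{d(a),d(b)\}$ and $Z=\{|z|<R\}\times(t_1,t_2)$. We have to show that $U\cap Z=\emptyset$. Otherwise, since $U$ avoids the axis and the closed end disks of $Z$, the minimum $r_0$ of $|z|$ on $U\cap\overline Z$ lies in $(0,R)$. Choose
\[
r_0<r_1<r_2<R\qquad\text{with}\qquad r_1^3<r_0^2r_2 .
\]
Let $\varphi\in C_c^\infty(Z\setminus\{z=0\})$ be equal to $1$ near the compact set $U\cap\overline Z\cap\{|z|\le r_2\}$. We apply Proposition~\ref{prop:limit} to $u_k=\varphi\,(r_1/z)^k$ and denote the resulting function by $v_k$.

On $U$, the derivatives $\partial_{\bar z}u_k$ and $\partial_tu_k$ vanish unless $|z|>r_2$. Hence, with constants independent of $k$,
\[
\|\partial_tv_k\|_{L^2(\RR^3)}=O\bigl((r_1/r_2)^k\bigr),\qquad \|v_k\|=O\bigl(k(r_1/r_0)^k\bigr).
\]
Applying the Sobolev inequality to $v_k(z,st)$ and optimizing in $s>0$, we have
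\[
\|v_k\|_{L^6}^3\le C\|\partial_tv_k\|_{L^2}\|v_k\|^2=O\Bigl(k^2\Bigl(\frac{r_1^3}{r_0^2r_2}\Bigr)^k\Bigr)\longrightarrow0 .
\]
But $|v_k|\ge1$ almost everywhere on $U\cap Z\cap\{|z|<r_1\}$, and this set has positive measure. This is a contradiction.
\end{proof}

Let $\rho$ be the function of Lemma~\ref{lem:distance} for $U$. The last step of the next proof is close to the characterization of disks by the double-layer potential (see \cite{EKS}).

\begin{prop}\label{prop:cylinder}
Suppose that $\nabla\rho(0)=0$ and that $\nabla^2\rho(0)$ is singular. Then $V$ is an infinite circular cylinder, the kernel of $\nabla^2\rho(0)$ is one-dimensional, and $D_j\to V$ locally in measure.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:convex} and Lemma~\ref{lem:distance}(iii), the component of $V$ containing $0$ has the form $\omega\times\RR$ in suitable coordinates, where $\omega\subset\CC$ is convex and $0\in\omega$. Let $f\in C^\infty(\CC)$ be equal to $1/z$ outside a small closed disk in $\omega$. Let $\chi\in C_c^\infty(\RR^3)$ be equal to $1$ near $0$. We apply Proposition~\ref{prop:limit} to $u_n=\chi(x/n)f(z)$. The right-hand side of \eqref{key} is $O(n^{-1}\log n)$. It follows that $\theta=1$ almost everywhere on $U$, so that $D_j\to V$ locally in measure, and that
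\begin{equation}\label{cylinder_limits}
\partial_tv_n\to0,\qquad \partial_zv_n-\mathbf 1_U\partial_zu_n\to0\qquad\text{in }L^2(\RR^3).
\end{equation}
Commuting the derivatives, we find that $\mathbf 1_Uz^{-2}$ is independent of $t$. Since $U$ is the support of $\mathbf 1_U$, we have $U=A\times\RR$, where $A\subset\CC$ is closed and is the support of $\mathbf 1_A$.

By \eqref{cylinder_limits} and Fubini's theorem, there are $t_n\in(0,1)$ such that $h_n=v_n(\cdot,t_n)$ satisfies $\nabla h_n\in L^2(\CC)$, $h_n=u_n(\cdot,t_n)$ almost everywhere on $A$, and $\partial_zh_n\to-\mathbf 1_Az^{-2}$ in $L^2(\CC)$. The derivatives $\partial_z$ and $\partial_{\bar z}$ of any function with gradient in $L^2(\CC)$ have equal norms. Hence $\nabla h_n$ converges in $L^2(\CC)$. Since $A$ has positive measure, $h_n$ converges in $H^1_{\rm loc}$ to a function $h$ with
\begin{equation}\label{matching}
\partial_zh=-\mathbf 1_Az^{-2},\qquad h=1/z\ \text{ on }A,\qquad \int_\CC|\partial_{\bar z}h|^2=\int_A|z|^{-4}.
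\end{equation}
Here $h$ is continuous because $\partial_zh$ is bounded, so the second equality holds everywhere on $A$. In particular, $h$ is antiholomorphic in $\omega$ and equals $1/z$ on $\partial\omega$.

The set $\omega$ is not a half-plane, since $\rho$ would then be a multiple of $d$ and have no critical point. Nor is it a strip, which we may write as $\{\alpha<\operatorname{Im}z<\beta\}$ after a rotation. Indeed, unique continuation from the two edges would give $h=1/(\bar z+2i\alpha)$ and $h=1/(\bar z+2i\beta)$. Thus $\omega$ contains no line, and the kernel of $\nabla^2\rho(0)$ is the $t$-axis by Lemma~\ref{lem:distance}(iii).

If $\omega$ were unbounded, it would contain a ray from $0$. The positive concave function $\rho$ is nondecreasing on that ray and has its maximum at $0$, so it would be constant there. The direction of the ray would then belong to the kernel. Hence $\omega$ is bounded.

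The holomorphic function $\bar h$ is injective on the Jordan curve $\partial\omega$. By the argument principle, it maps $\omega$ conformally onto the domain bounded by $\{1/\bar z:z\in\partial\omega\}$. Therefore $1/h$ maps $\omega$ anticonformally onto the exterior of $\omega$ in the Riemann sphere and fixes $\partial\omega$ pointwise. Together with its inverse, it defines a homeomorphism of the sphere that is anticonformal off the rectifiable curve $\partial\omega$, and hence everywhere. Its set of fixed points $\partial\omega$ is thus a circle.

Finally, $\int_\omega|\partial_{\bar z}h|^2$ is the area of $\bar h(\omega)$, which equals $\int_{\CC\setminus\omega}|z|^{-4}$. Since $A$ is a closed subset of $\CC\setminus\omega$, the last equality in \eqref{matching} forces $A=\CC\setminus\omega$.
\end{proof}

\section{Topological bound}
\label{sec:bound}

\subsection{An exhaustion function}
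\label{subsec:exhaustion}

Fix $D$ and $0<\delta\le c_0$, and let $P$ be given by Lemma~\ref{lem:localization}. Suppose first that $P\ne\emptyset$. We use the farthest-point ordering \cite{Gonzalez} of $P$. Thus $p_1$ is arbitrary, and $p_i$ maximizes the distance to $\{p_1,\dots,p_{i-1}\}$. We denote this distance by $r_i$ for $i\ge2$, and we put $r_1=\diam\partial D$. For any two points $y\neq y'$ of $P$, there is an index $i$ with
\begin{equation}\label{pairs}
\tfrac13|y-y'|\le r_i\le\tfrac53|y-y'|,\qquad |p_i-y|\le\tfrac43|y-y'| .
\end{equation}
To see this, put $\ell=|y-y'|$ and note that $r_2\ge r_3\ge\cdots$. The set formed by $p_1$ and the points $p_i$ with $i\ge2$ and $r_i\ge\ell/3$ has distance less than $\ell/3$ from every point of $P$. It therefore contains two distinct points within $\ell/3$ of $y$ and of $y'$, respectively. The later of the two satisfies \eqref{pairs}.

We define
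\begin{equation}\label{F_def}
w(x)=\sum_i\Bigl(\frac{r_i}{r_i^2+|x-p_i|^2}\Bigr)^3,\qquad F=-\log(\rho^3w)\quad\text{on }D,
\end{equation}
where $\rho$ is the function of Lemma~\ref{lem:distance}. The construction commutes with translations and dilations, and
\begin{equation}\label{w_mass}
\int_Dw\le C\,\#P\le C\delta^{-1}N(\delta,D).
\end{equation}
If $P=\emptyset$, then $D$ is bounded, because $N(\delta,\Omega^e)\ge1$ on account of the eigenvalue $1/2$. In this case, we let $w$ be any positive constant and define $F$ by the same formula. In both cases, since $|x-p_i|\ge d(x)$,
\begin{equation}\label{F_bounds}
d^k|\nabla^kF|\le C_k,\qquad k\ge1 .
\end{equation}

The function $F$ tends to $+\infty$ at $\partial D$ and at infinity. As $x$ approaches $\partial D$, the rescaled sets $(D-x)/d(x)$ approach half-spaces, and Lemma~\ref{lem:distance} gives $d\nabla F+3\nabla d\to0$. If $D$ is unbounded and $|x|\to\infty$, the rescaled complements shrink to points, and in the same way $x\cdot\nabla F\to3$. Hence the critical points of $F$ form a compact set, and all sufficiently high sublevel sets of $F$ are isotopic to $D^\flat$.

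\begin{prop}\label{prop:hessian}
There is an absolute constant $\delta\in(0,c_0]$ such that the following holds for every $D$. If $F(x)\ge\log(1/\delta)$ and $d(x)|\nabla F(x)|\le\delta$, then the quadratic form $d(x)^2\nabla^2F(x)$ is bounded below by $\delta$ on the unit vectors of some plane.
\end{prop}

\begin{proof}
Otherwise there are counterexamples $D_j,x_j$ for a sequence $\delta_j\to0$. We normalize them so that $x_j=0$ and $d_j(0)=1$. Then $w_j(0)\le10^3\delta_j\to0$. Considering the terms of \eqref{F_def} one by one, we see that, for each fixed $R$,
\begin{equation}\label{small_radii}
\text{the radii $r_i$ with $|p_i|+r_i\le R$ tend to $0$ uniformly as $j\to\infty$.}
\end{equation}
By \eqref{pairs}, $\diam(P_j\cap B(0,R))\to0$ for each $R$. A subsequence is therefore a blow-up sequence. Let $U$ be its limit. We can take $y_0\in U$ in \eqref{one_point}, since $P_j\subset U_j$.

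Unless it is constant, the function $w_j/w_j(0)$ is a convex combination of the functions
\[
\Bigl(\frac{r_i^2+|p_i|^2}{r_i^2+|x-p_i|^2}\Bigr)^3,\qquad |p_i|\ge1 .
\]
In $C^2(B(0,1/2))$, those with $|p_i|+r_i>R$ are $1+O(1/R)$. By \eqref{one_point} and \eqref{small_radii}, the others converge uniformly to $|y_0|^6|x-y_0|^{-6}$. Letting $R\to\infty$ and using Lemma~\ref{lem:distance}(ii), we find that a subsequence of $F_j-F_j(0)$ converges in $C^2(B(0,1/2))$, up to an additive constant, to
\[
F_\infty=-3\log\rho-\log\bigl(1-b+b|y_0|^6|x-y_0|^{-6}\bigr)
\]
for some $b\in[0,1]$. By the choice of the counterexamples, $\nabla F_\infty(0)=0$, and $\nabla^2F_\infty(0)$ is not positive definite on any plane.

Suppose that $U$ is a single point. Then $D_j$ is unbounded, $P_j\neq\emptyset$, and all $r_i\le\diam U_j\to0$. Thus $b=1$. Since $\rho$ is homogeneous of degree one about $y_0$, we get $(x-y_0)\cdot\nabla F_\infty=3$, which is a contradiction.

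In the remaining case, $-3\log\rho$ is convex near $0$ by Proposition~\ref{prop:convex}. If $b>0$, the second term of $F_\infty$ is a function of $|x-y_0|$ with positive derivative, so its Hessian at $0$ is positive definite on $y_0^\perp$. If $b=0$, then $\nabla\rho(0)=0$, and the kernel of $\nabla^2\rho(0)$ has dimension at most one by Proposition~\ref{prop:cylinder}. In both cases $\nabla^2F_\infty(0)$ is positive definite on a plane, which is again a contradiction.
\end{proof}

\subsection{Counting tetrahedra}

\begin{lemma}\label{lem:polyhedron}
Let $F$ be a smooth function on $D$ that satisfies \eqref{F_bounds}, has compact sublevel sets, and has no critical points outside a compact set. Let $L\in\RR$ and $0<\eta<1$. Then there is a Morse function $\widetilde F$, equal to $F$ outside a compact set, such that $L$ is a regular value of $\widetilde F$ and
\[
d^k|\nabla^k(\widetilde F-F)|\le\eta,\qquad k=0,1,2 .
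\]
Moreover, $\{\widetilde F\le L\}$ is topologically isotopic to a polyhedron triangulated by at most $C_\eta\int_De^{L-F}d^{-3}dx$ Euclidean tetrahedra.
\end{lemma}

This lemma is proved in Appendix~\ref{app:polyhedron}.

\begin{theorem}\label{thm:bound}
There are absolute constants $\varepsilon_0,C>0$ such that every bounded domain $\Omega\subset\RR^3$ with smooth connected boundary satisfies
\[
\cx(\Omega)\le C\,N_-(\varepsilon_0,\Omega),\qquad \cx(\Omega^e)\le C\,N_+(\varepsilon_0,\Omega).
\]
\end{theorem}

\begin{proof}
Let $\varepsilon_0=\delta$ be the constant of Proposition~\ref{prop:hessian}, and let $D$ be either side of $\partial\Omega$. We apply Lemma~\ref{lem:polyhedron} to the function \eqref{F_def} with $L=1+\log(1/\delta)$ and $\eta=\delta/2$, and we set $M=\{\widetilde F\le L\}$.

At a critical point of $\widetilde F$ outside $M$, we have $F\ge\log(1/\delta)$ and $d|\nabla F|\le\delta/2$. By Proposition~\ref{prop:hessian}, $\nabla^2\widetilde F$ is positive definite on a plane there, so the index is $0$ or $1$. By Morse theory \cite{Milnor}, a high sublevel set of $\widetilde F$ is obtained from $M$ by attaching handles of index $0$ and $1$. This sublevel set is isotopic to $D^\flat$. Since $e^{-F}d^{-3}\le w$, we conclude that
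\[
\cx(D)\le C\int_Dw .
\]
If $N(\delta,D)\ge1$, the assertion follows from \eqref{w_mass}. If $N(\delta,D)=0$, the constant $w$ can be taken as small as we please, and $\cx(D)=0$.
\end{proof}

\section{Spectral limits}
\label{sec:limits}

\subsection{Necks}

The convergence of spectra is understood in the Hausdorff distance. The next lemma is a form of the familiar principle that a limiting domain passes its spectrum on to the approximating ones (compare \cite{BDT,Jung}). The numbers in its proof also appear in the thin-ring limit in \cite{Choi}.

\begin{lemma}\label{lem:semicontinuity}
Suppose that open sets $D_j$ converge to an open set $D$ locally in measure. For every open interval $I$, the rank of the spectral projection $\mathbf 1_I(T_D)$ is at most the lower limit of the ranks of $\mathbf 1_I(T_{D_j})$. If $D$ is a circular cylinder, then the spectrum of $T_D$ contains $[0,1/2]$.
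\end{lemma}

\begin{proof}
We have $T_{D_j}\to T_D$ strongly, and hence $f(T_{D_j})\to f(T_D)$ strongly for every continuous $f$. Taking $f$ positive exactly on $I$, we obtain the first assertion.

Let $D=\{|z|<1\}\times\RR$ and $k>0$. In terms of the modified Bessel functions, put $u=e^{ikt}I_0(k|z|)K_0(k)$ in $D$ and $u=e^{ikt}I_0(k)K_0(k|z|)$ outside $D$. The Wronskian relation $I_0K_1+I_1K_0=1/k$ gives
\[
\operatorname{div}\bigl((\mathbf 1_D-\tau)\nabla u\bigr)=0,\qquad \tau=kI_1(k)K_0(k).
\]
For a nonzero $\chi\in C_c^\infty(\RR)$, the functions $u_n=\chi(t/n)u$ have norm comparable to $\sqrt n$, while $\|(T_D-\tau)u_n\|=O(1)$ by the H\"older and Sobolev inequalities. So $\tau$ belongs to the spectrum. It depends continuously on $k$, and it tends to $0$ and $1/2$ as $k\downarrow0$ and $k\to\infty$, respectively.
\end{proof}

\begin{theorem}\label{thm:necks}
Let $\Omega_j\subset\RR^3$ be bounded domains with smooth connected boundaries of positive genus, and suppose that $\min\sigma(\Omega_j)\to0$. Then $\sigma(\Omega_j)\to[0,1/2]$. Moreover, after suitable translations and dilations, a subsequence of $\Omega_j$ converges locally in measure to a circular cylinder.
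\end{theorem}

\begin{proof}
Choose $\delta_j\to0$ with $N_-(\delta_j,\Omega_j)=0$. Then $P_j=\emptyset$, and $F_j=-3\log\rho_j$ up to a constant. If $\nabla^2F_j$ were positive definite at every critical point, then $\overline{\Omega_j}$ would be a ball by Morse theory. Hence there is a critical point $x_j$ of $\rho_j$ at which $\nabla^2\rho_j$ is not negative definite.

We normalize so that $x_j=0$ and $d_j(0)=1$, and we obtain a blow-up sequence. Its limit $U$ is not a point, because the sets $U_j$ are unbounded. The limiting function $\rho$ is concave near $0$, so $\nabla\rho(0)=0$ and $\nabla^2\rho(0)$ is singular. Proposition~\ref{prop:cylinder} gives the convergence to a cylinder. By Lemma~\ref{lem:semicontinuity} and \eqref{T_and_K}, every open subinterval of $(0,1/2)$ meets $\sigma(\Omega_j)$ for large $j$ along the subsequence. This argument applies to every subsequence of the original sequence, so $\sigma(\Omega_j)\to[0,1/2]$.
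\end{proof}

\subsection{Gluing and model domains}

The following lemma uses the IMS localization formula, with cutoff functions adapted to a set of zero capacity.

\begin{lemma}\label{lem:gluing}
Let $Z$ be a finite set or a finite union of disjoint smooth compact arcs. Let $D$ and $D_j$ be open sets that coincide outside any given neighborhood of $Z$ when $j$ is large. Suppose that each point of $Z$ has a neighborhood in which, for large $j$, $D_j$ coincides with some open set $D_j'$ satisfying $\Lambda_1(D_j')\le\beta$. Then, for every $\eta\in(0,1)$ and all large $j$,
\[
\Lambda_n(D_j)\le\max\{\Lambda_n(D),\beta\}+2\eta\qquad\text{for all }n\ge1 .
\]
\end{lemma}

\begin{proof}
Choose $\chi_1,\dots,\chi_m\in C_c^\infty(\RR^3)$, each supported in one of the given neighborhoods, such that $\sum\chi_i^2=1$ near $Z$. Let $H$ be the Newtonian potential $|x|^{-1}*\varsigma$, where $\varsigma$ is the counting measure or the arc length on $Z$. It is positive and harmonic off $Z$, and it tends to $\infty$ at $Z$ and to $0$ at infinity. Since $\Delta\log H=-|\nabla\log H|^2$ off $Z$ and $Z$ has zero capacity, integration by parts gives the Hardy inequality
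\[
\int|\nabla\log H|^2|v|^2\le4\|v\|^2,\qquad v\in\Hs .
\]
Let $\zeta:\RR\to[0,\pi/2]$ be smooth, with $|\zeta'|\le\eta/4$, equal to $0$ on $(-\infty,A]$, and equal to $\pi/2$ near $+\infty$. Put
\[
\vartheta=\zeta(\log H),\qquad \varphi_0=\cos\vartheta,\qquad \varphi_i=\chi_i\sin\vartheta\quad(1\le i\le m).
\]
For large $A$, the support of $\vartheta$ is a small neighborhood of $Z$. Then $\sum_{i\ge0}\varphi_i^2=1$, and
\[
W:=\sum_{i\ge0}|\nabla\varphi_i|^2=|\nabla\vartheta|^2+\sin^2\vartheta\sum_{i\ge1}|\nabla\chi_i|^2 .
\]
We use the Hardy inequality for the first term, and the H\"older and Sobolev inequalities for the second. For large $A$, this gives
\begin{equation}\label{multiplier}
\int W|v|^2\le\eta^2\|v\|^2,\qquad v\in\Hs .
\end{equation}

Since $\varphi_0$ vanishes near $Z$, we have $D_j=D$ on its support for large $j$. Fix such a $j$, large enough also for the $m$ local models. Let $\max\{\Lambda_n(D),\beta\}<\Lambda<\frac12$; if there is no such $\Lambda$, the assertion is trivial. Let $Y$ be a closed subspace of codimension less than $n$ on which \eqref{Lambda_def} holds for $D$. Take $u\in\Hs_{D_j}$ with $\varphi_0u\in Y$. Let $v_i=\widehat{\varphi_iu}$, formed with respect to $D$ if $i=0$ and with respect to the corresponding set $D_j'$ if $i\ge1$.

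The function $v=\sum\varphi_iv_i$ equals $u$ almost everywhere on $D_j^c$. By the minimality of $u$ and \eqref{multiplier},
\[
\|u\|\le\|v\|\le(1+\eta)\Bigl(\sum\|v_i\|^2\Bigr)^{1/2}.
\]
On the other hand, since $\sum|\nabla(\varphi_iu)|^2=|\nabla u|^2+W|u|^2$,
\[
(\tfrac12-\Lambda)\sum\|v_i\|^2\le\sum J_{D_j^c}(\varphi_iu)\le J_{D_j^c}(u)+\eta^2\|u\|^2 .
\]
Hence $J_{D_j^c}(u)\ge(\frac12-\Lambda-2\eta)\|u\|^2$. The admissible $u$ form a closed subspace of $\Hs_{D_j}$ of codimension less than $n$, and the lemma follows.
\end{proof}

We use two coordinate systems $(s,t,\phi)\in\RR\times\RR\times(\RR/2\pi\mathbb Z)$ off the $x_3$-axis:
\begin{align}
x&=(e^{-s}\cos\phi,\ e^{-s}\sin\phi,\ t),\label{cylindrical}\\
x&=e^t(\sech s\cos\phi,\ \sech s\sin\phi,\ -\tanh s).\label{spherical}
\end{align}
In both of them, the Dirichlet integral has the form
\begin{equation}\label{model_energy}
\int\bigl(|\partial_su|^2+|\partial_\phi u|^2+m(s)^2|\partial_tu|^2\bigr)\,e^{\kappa t}\,ds\,dt\,d\phi ,
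\end{equation}
where $m=e^{-s}$ and $\kappa=0$ for \eqref{cylindrical}, and $m=\sech s$ and $\kappa=1$ for \eqref{spherical}.

\begin{lemma}\label{lem:models}
Let $D$ be the solid of revolution $\{s>h(t)\}$, including its part of the axis, where $h$ is smooth and $m(h)|h'|\le\beta$. In the case \eqref{spherical}, assume also that $h\ge0$. Then $\Lambda_1(D)\le\beta$.
\end{lemma}

\begin{proof}
For $u\in C_c^\infty(\RR^3)$, define $v=u$ outside $D$ and $v(s,t,\phi)=u(s^*,t,\phi)$ in $D$, where $s^*=2h(t)-s$. For $s>h$, we have $m(s)\le m(s^*)$ and $m(s)\le m(h)$. Hence
\[
m(s)|\partial_tv|\le m(s^*)|\partial_tu|+2\beta|\partial_su| ,
\]
where the derivatives of $u$ are evaluated at $(s^*,t,\phi)$. By \eqref{model_energy}, $J_D(v)\le(1+2\beta)^2J_{D^c}(u)$. The function $v$ is bounded, has compact support, and is locally Lipschitz off the axis, so it belongs to $\Hs$. Since $(1+(1+2\beta)^2)^{-1}\ge\frac12-\beta$, we obtain \eqref{Lambda_def} with $\Lambda=\beta$ for $u\in C_c^\infty(\RR^3)$, and then for all $u\in\Hs$ by density.
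\end{proof}

We also note that an $L$-bi-Lipschitz homeomorphism of $\RR^3$ changes all Dirichlet integrals by a factor of at most $L^5$. It therefore changes $\frac12-\Lambda_1$ by a factor of at most $L^{10}$. A local diffeomorphism whose differential at a point is an isometry agrees near that point with such a homeomorphism, with $L$ as close to $1$ as we wish.

\subsection{Thin handles and tunnels}

Let $Z$ be a nonempty finite union of disjoint smooth arcs that meet $\partial\Omega$ transversally and exactly at their endpoints. If $Z$ lies outside $\Omega$, we can attach handles to $\Omega$ along $Z$. If $Z\subset\overline\Omega$, we can drill tunnels along $Z$, which amounts to attaching handles to $\Omega^e$.

\begin{theorem}\label{thm:surgery}
Let $\Omega\subset\RR^3$ be a bounded open set with smooth boundary.
\begin{enumerate}
\item[\rm(a)] If $\Omega'$ is obtained from $\Omega$ by attaching handles along $Z$, there are smooth sets $\Omega_j$ isotopic to $\Omega'$ such that $\lambda_n^-(\Omega_j)\to\lambda_n^-(\Omega)$ for every $n$, and $\sigma(\Omega_j)\to\sigma(\Omega)\cup[0,1/2]$.
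\item[\rm(b)] If $\Omega'$ is obtained from $\Omega$ by drilling tunnels along $Z$, there are smooth sets $\Omega_j$ isotopic to $\Omega'$ such that $\lambda_n^+(\Omega_j)\to\lambda_n^+(\Omega)$ for every $n$, and $\sigma(\Omega_j)\to\sigma(\Omega)\cup[-1/2,0]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $D=\Omega$ in (a) and $D=\Omega^e$ in (b). We may assume that the arcs are straight and normal to $\partial D$ near their endpoints. At an endpoint $p$, choose Cartesian coordinates $x=(x',x_3)$ centered at $p$ in which $D$ is locally $\{x_3<f(x')\}$ with $\nabla f(0)=0$. The map $\Psi(x)=(x',x_3+f(x'))$ takes the lower half-space to $D$ and the positive $x_3$-axis to the arc, locally, and $D\Psi(0)$ is the identity. Fix $\beta\in(0,1)$. We modify $D$ in two steps.

We first create a sharp tip at each endpoint. In the coordinates \eqref{spherical}, choose a smooth $h\ge0$ with $|h'|\le\beta$, $h=0$ for $t\ge0$, and $\sinh h=1/\beta$ for all sufficiently negative $t$. The set $S_1=\{s>h(t)\}$ lies in the lower half-space and coincides with it outside the unit ball. Near the origin, it is the cone $\{|x'|<-\beta x_3\}$. Near each endpoint, we replace $D$ by $\Psi(aS_1)$, where $a>0$ is small. By Lemma~\ref{lem:models} and the remark after it, Lemma~\ref{lem:gluing} applies to the set of endpoints as $a\downarrow0$, with $2\beta$ in place of $\beta$. We thus obtain a set $D'$ with
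\[
\Lambda_n(D')\le\Lambda_n(D)+3\beta\quad\text{for all }n .
\]

We next continue the tips into tubes. Choose a smooth $R>0$ with $|R'|\le\beta$, $R(t)=1$ for $t\ge0$, and $R(t)=-\beta t$ for all sufficiently negative $t$. Lemma~\ref{lem:models} applies to $S_2=\{|x'|<R(x_3)\}$ in the coordinates \eqref{cylindrical}, since $m(h)|h'|=|R'|$. For small $b>0$, we replace the conical tips of $D'$ by $\Psi(bS_2)$, and we add the tube of radius $b$ about the rest of $Z$. The result $D''$ is a side of a smooth surface. Near each endpoint, it is the image under $\Psi$ of a solid of revolution, whose meridian is an embedded arc joining the plane to the tube. Hence $D''$ is isotopic to $D$ with handles attached along $Z$.

At the endpoints, the local model of $D''$ is $bS_2$. At the other points of $Z$, it is a circular cylinder in tubular coordinates, to which Lemma~\ref{lem:models} applies with $h$ constant. By Lemma~\ref{lem:gluing} as $b\downarrow0$, we have
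\begin{equation}\label{surgery_upper}
\Lambda_n(D'')\le\Lambda_n(D)+6\beta\quad\text{for all }n
\end{equation}
when $b$ is small.

We now take $\beta=\beta_j\to0$, with $a_j$ and $b_j$ tending to $0$ fast enough, and write $D_j=D''$. Then $D_j\to D$ locally in measure. The dilations of $D_j$ by $1/b_j$ about a fixed interior point of $Z$ converge to a circular cylinder. Removing arcs does not change the number of bounded components of the complement, so the eigenvalue $1$ has the same multiplicity for $T_{D_j}$ on $\Hs_{D_j}$ as for $T_D$ on $\Hs_D$. Lemma~\ref{lem:semicontinuity}, applied to intervals $(\tau,1)$ with $\tau>\frac12$, therefore gives $\liminf_j\Lambda_n(D_j)\ge\Lambda_n(D)$.

Together with \eqref{surgery_upper}, this proves that $\Lambda_n(D_j)\to\Lambda_n(D)$. The convergence is uniform in $n$, since these sequences are nonincreasing in $n$ and $\Lambda_n(D)\downarrow0$. Finally, by Lemma~\ref{lem:semicontinuity} for the cylinder, the spectrum of $T_{D_j}$ becomes dense in $[0,1/2]$. Both assertions now follow from \eqref{T_and_K}.
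\end{proof}

\section{Handlebodies and knots}
\label{sec:consequences}

In this section, $\varepsilon_0$ is the constant of Theorem~\ref{thm:bound}, and all domains are bounded and have smooth connected boundary. A connected domain with disconnected boundary has a cavity, and thus has the eigenvalue $-1/2$ in any case.

\begin{theorem}\label{thm:classification}
The following statements are equivalent.
\begin{enumerate}
\item[\rm(a)] $\overline\Omega$ is a handlebody.
\item[\rm(b)] Some domain isotopic to $\Omega$ has no eigenvalue below $-\varepsilon_0$.
\item[\rm(c)] There are domains $\Omega_j$ isotopic to $\Omega$ with $\sigma(\Omega_j)\to[0,1/2]$.
\end{enumerate}
More generally, a family of isotopy classes has representatives on which $N_-(\varepsilon_0,\cdot)$ is bounded if and only if $\cx$ is bounded on the family.
\end{theorem}

\begin{proof}
Clearly (c) implies (b), and (b) implies (a) by Theorem~\ref{thm:bound}. A handlebody of positive genus is isotopic to a round ball with handles attached, and the spectrum of the ball lies in $[0,1/2]$. So (c) follows from Theorem~\ref{thm:surgery}(a). In genus zero, it follows from the limit for prolate spheroids \cite{AKLM}.

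In the last assertion, necessity is Theorem~\ref{thm:bound}. For sufficiency, note that the polyhedra with at most $n$ tetrahedra form finitely many semialgebraic families. By Hardt's triviality theorem \cite[\S9.3]{BCR}, they fall into finitely many classes under orientation-preserving homeomorphisms of $\RR^3$. Since the topological and smooth classifications agree in dimension three (see \cite{Moise,Munkres}), the manifolds $M$ in the definition of $\cx$ fall into finitely many smooth isotopy classes. We fix a representative of each, and we replace the empty one by a ball.

Because $\Omega$ is connected, the handles of index $0$ can be cancelled, and the remaining handles can be attached to $M$ simultaneously along disjoint arcs. Theorem~\ref{thm:surgery}(a) then gives a domain isotopic to $\Omega$ with at most $N_-(\varepsilon_0/2,\operatorname{int}M)$ eigenvalues below $-\varepsilon_0$.
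\end{proof}

By Alexander's theorem, a domain bounded by an embedded torus is either a solid torus or homeomorphic to the exterior of a nontrivial knot in $S^3$. The former is covered by Theorem~\ref{thm:classification}, and for the latter we have the following.

\begin{cor}\label{cor:knots}
Suppose that $\overline\Omega$ is homeomorphic to the exterior of a nontrivial knot $K$, and let $N=N_-(\varepsilon_0,\Omega)$. Then $N\ge1$, and $\overline\Omega$ has a triangulation with at most $CN$ tetrahedra. In particular, only finitely many knots occur for each $N$, and
\[
\operatorname{Vol}(S^3\setminus K)\le CN
\]
if $K$ is hyperbolic.
\end{cor}

\begin{proof}
The exterior of a nontrivial knot is irreducible and has incompressible boundary. Hence every properly embedded disk in it cuts off a ball. Removing the handles in the definition of $\cx(\Omega)$ one at a time, we see that $M$ consists of a copy of $\overline\Omega$ and some balls. Theorem~\ref{thm:bound} gives the triangulation, and in particular $N\ge1$. The finiteness follows because a knot is determined by its exterior up to mirror image \cite{GordonLuecke}. The hyperbolic volume is a constant multiple of the simplicial volume of the exterior, which is at most the number of tetrahedra \cite[Chapter~6]{Thurston}.
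\end{proof}

Finally, we show that the order of growth in \eqref{main} cannot be improved.

\begin{prop}
For every $\varepsilon>0$ and $k\ge1$, there is a domain $\Omega_k$ with $\cx(\Omega_k)\ge k/4$ and $N_-(\varepsilon,\Omega_k)\le C_\varepsilon k$.
\end{prop}

\begin{proof}
Let $\Omega_*$ be a ball with a trefoil tunnel, and consider the union of $k$ translates of $\Omega_*$. As their mutual distances tend to infinity, the off-diagonal blocks of $\Kcal^*$ tend to $0$ in the operator norm on $L^2$. For large distances, the union therefore has at most $kN_-(\varepsilon/4,\Omega_*)$ eigenvalues below $-\varepsilon/2$. We join the components by $k-1$ handles, and Theorem~\ref{thm:surgery}(a) gives a domain $\Omega_k$ with the required eigenvalue bound.

The group $\pi_1(\Omega_k)$ is the free product of $k$ trefoil groups. It needs $2k$ generators by Grushko's theorem, and its abelianization has rank $k$. Hence every presentation has at least $k$ relations. Handles of index $0$ and $1$ add no relations, so there is a presentation with at most $4\cx(\Omega_k)$ relations, one for each triangle of the polyhedron.
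\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:polyhedron}}
\label{app:polyhedron}

\subsection{Uniform transversality}

We follow the coloring argument of Donaldson \cite{Donaldson}. Take a Whitney decomposition of $D$ into dyadic cubes $Q$ (see \cite[Chapter~VI]{Stein}). On the enlarged cube $Q^*=\frac98Q$, the function $d$ is comparable to the side length of $Q$. Each $Q^*$ meets a bounded number of the others, so the cubes can be given $m$ colors, with $m$ absolute, in such a way that enlarged cubes of the same color are disjoint. Let $\varphi_Q\in C_c^\infty(Q^*)$ be rescaled copies of a fixed function, equal to $1$ on $Q$.

Let $\mathcal Q$ be the finite set of cubes that meet $\{F\le L+2\}$. By \eqref{F_bounds}, $F\le L+C$ on these cubes. Hence
\begin{equation}\label{cube_count}
\#\mathcal Q\le C\int_De^{L-F}d^{-3}dx .
\end{equation}

We use the following consequence of Sard's theorem. Given $a>0$ and bounds for all derivatives of positive order, there is $b>0$ such that every function $h$ on the closed unit cube obeying these bounds satisfies
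\begin{equation}\label{sard}
|h+s|+|\nabla h|\ge b\quad\text{everywhere, for some }s\in[-a,a].
\end{equation}
Indeed, a sequence of counterexamples with $b\to0$ is bounded, and so it has a subsequence that converges smoothly. Every number in $[-a,a]$ would be a critical value of the limit.

Put $F_0=F$ and $b_0=\eta$. For $i=1,\dots,m$, we set $F_i=F_{i-1}+\sum s_Q\varphi_Q$, where the sum is over the cubes of color $i$ in $\mathcal Q$. We apply \eqref{sard} to $F_{i-1}-L$ on each rescaled cube, with $a$ a small absolute multiple of $b_{i-1}$. This gives numbers $s_Q$ and a constant $b_i\in(0,b_{i-1}/4]$, depending only on $\eta$, such that
\[
\sum_{k=0}^2d^k|\nabla^k(F_i-F_{i-1})|\le\frac{b_{i-1}}4\ \text{ on }D,
\qquad
|F_i-L|+d|\nabla F_i|\ge b_i\ \text{ on these cubes}.
\]
All $F_i$ satisfy \eqref{F_bounds} with absolute constants. The perturbations after the $i$th step add up to at most $b_i/3$, and all of them add up to at most $\eta/3$. A further arbitrarily small perturbation with compact support yields a Morse function $\widetilde F$. It satisfies the required closeness to $F$ and, with $b=b_m/2$,
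\begin{equation}\label{transversal}
|\widetilde F-L|+d|\nabla\widetilde F|\ge b\quad\text{on }D .
\end{equation}
Here we used that $\widetilde F>L+1$ outside the cubes of $\mathcal Q$.

\subsection{Linear interpolation}

Divide every Whitney cube into $8^l$ equal cubes. Adjacent small cubes have side lengths that differ by a factor of at most $4$. By coning from the centers of their faces and then from their own centers, we obtain a triangulation of $D$ with a bounded number of tetrahedra in each small cube. These tetrahedra belong to finitely many similarity classes, independent of $l$. The piecewise linear interpolant $G$ of $\widetilde F$ therefore satisfies
\[
|G-\widetilde F|+d|\nabla G-\nabla\widetilde F|\le C2^{-l}\quad\text{on each tetrahedron}.
\]
We fix $l$, depending only on $\eta$, so that the right-hand side is less than $b/4$.

By \eqref{transversal}, we have $d|\nabla\widetilde F|\ge b/2$ on the compact band $\{|\widetilde F-L|\le b/2\}$. This band is thus a product, fibered by the gradient lines of $\widetilde F$. The function $G$ increases strictly along each of these lines, and the set $\{G=L\}$ lies in the interior of the band and meets each line exactly once. Sliding along the lines gives an isotopy from $\{\widetilde F\le L\}$ to $\{G\le L\}$.

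The latter set is contained in the cubes of $\mathcal Q$. It meets each tetrahedron in a convex polytope with at most five facets, and these polytopes fit together along common faces. Their barycentric subdivision is a triangulation with at most $C8^l\#\mathcal Q$ tetrahedra. In view of \eqref{cube_count}, this proves Lemma~\ref{lem:polyhedron}.

\end{document}
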